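\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\def\rr{{\mathbb R}}
\def\zz{{\mathbb Z}}
\def\cd{{\mathcal D}}
\def\cx{{\mathcal X}}
\def\cy{{\mathcal Y}}
\def\ls{\lesssim}
\def\gs{\gtrsim}
\def\vz{\varphi}
\def\gz{\gamma}
\def\ez{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\bf Inclusions between Intersections and Sums of Sobolev Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract}\quad Let $\Omega$ be $\rr^N$ or a bounded Lipschitz
domain. This paper decides when a finite intersection of Sobolev spaces
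$W^{s,p}(\Omega)$, with $s\ge0$ and $1\le p\le\infty$, is contained in a finite
sum of such spaces. The answer is complete if $N\ne2$; if $N=2$, one explicit
family is left open. The decisive case is
$W^{k+1,1}\cap W^{k+1/q,q}\subset W^{k,\infty}+W^{k+1/p,p}$ with $1<p<q<\infty$.
This inclusion is proved for $k=0$ in every dimension. It is disproved for
$k\ge1$ if $N\ge3$, and also if $N=2$ and $p<2$.}
\end{minipage}
\end{center}

\section{Introduction}

Inclusions between Sobolev spaces are basic tools in partial differential
equations and the calculus of variations. Sobolev inequalities place one space in
another. Gagliardo--Nirenberg inequalities place an intersection in a single
space, and the decompositions used in lifting problems place a single space in a
sum; see \cite{bm1,bm2,mi,rv}.

We first fix the setting. Let $\Omega$ be $\rr^N$ or a bounded Lipschitz domain.
For $s\in[0,\infty)$ and $p\in[1,\infty]$, let $W^{s,p}\equiv W^{s,p}(\Omega)$ be
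the classical Sobolev space if $s$ is an integer, and the Sobolev--Slobodeckij
space otherwise (a H\"older space if $p=\infty$). We call $p$ its exponent. Given
finite nonempty families $\cy$ of \emph{sources} and $\cx$ of \emph{targets} among
these spaces, the problem is to decide whether
\begin{equation}\label{1.1}
\bigcap_{Y\in\cy}Y\subset\sum_{X\in\cx}X .
\end{equation}

For one target and at most two sources, the solution was completed by Brezis and
Mironescu \cite{bm1,bm2}. They showed that a source $W^{m,1}$ or a target
$W^{k,\infty}$ can destroy an inclusion predicted by scaling. One source and two
targets with collinear parameters $(s,1/p)$ were studied by Mironescu \cite{mi}
and, when a target is $W^{k,\infty}$, by Curc\u a \cite{cu}. To our knowledge, no
criterion is available when both sides contain at least two spaces. This is the
first situation in which the two obstructions can meet on the same line of
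parameters without a trivial outcome.

\begin{defn}\label{d1.1}
(i) Let $I\equiv(-\infty,N]$ if $\Omega=\rr^N$, and $I\equiv[0,N]$ otherwise. For
$X=W^{s,p}$, set $\vz_X(\gz)\equiv s-\gz/p$, and define
$$\Phi\equiv\max_{Y\in\cy}\vz_Y-\min_{X\in\cx}\vz_X,\qquad
\delta\equiv\inf_I\Phi .$$

(ii) Suppose that $\delta=0$ and $\cx\cap\cy=\emptyset$. The convex, piecewise
affine function $\Phi$ then has exactly one zero $\gz\in I$. Let
$\sigma\equiv\max_{Y\in\cy}\vz_Y(\gz)$. A source or target $X$ is called
\emph{active} if $\vz_X(\gz)=\sigma$, namely, if $X=W^{\sigma+\gz/p,p}$ for some
$p$.

(iii) An active source is called \emph{exceptional} if it is $W^{m,1}$ with
$m\in\zz_+$, and $0<\gz\le1$. An active target is called \emph{exceptional} if it
is $W^{k,\infty}$ with $k\in\zz_+$, and $\gz>0$.

(iv) Let $q_*$ be the least exponent of an active non-exceptional source, and
$p_*$ the largest exponent of an active non-exceptional target. If there is no
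such space, set $q_*\equiv\infty$, respectively, $p_*\equiv1$.
\end{defn}

If some source is contained in some target, then \eqref{1.1} is trivial. The
other cases are the subject of our main result.

\begin{thm}\label{t1.1}
Assume that no source is contained in a target.

{\rm(i)} If $\delta>0$, then \eqref{1.1} holds. If $\delta<0$, then it fails.

{\rm(ii)} If $\delta=0$ and $p_*\ge q_*$, then \eqref{1.1} holds.

{\rm(iii)} If $\delta=0$, $p_*<q_*$ and at most one space is exceptional, then
\eqref{1.1} fails.

{\rm(iv)} If $\delta=0$, $p_*<q_*$ and two spaces are exceptional, then $N\ge2$,
$\gz=1$, $\sigma\in\zz_+$ and $1<p_*<q_*<\infty$. In this case \eqref{1.1} holds
if $\sigma=0$. If $\sigma\ge1$, it fails when $N\ge3$, and also when $N=2$ and
$p_*<2$.
\end{thm}

The model case of part (iv) is as follows.

\begin{thm}\label{t1.2}
Let $N\ge2$, $k\in\zz_+$ and $1<p<q<\infty$, and consider the inclusion
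\begin{equation}\label{1.2}
W^{k+1,1}\cap W^{k+1/q,q}\subset W^{k,\infty}+W^{k+1/p,p}.
\end{equation}

{\rm(i)} If $k=0$, then \eqref{1.2} holds.

{\rm(ii)} If $k\ge1$, then \eqref{1.2} fails when $N\ge3$, and also when $N=2$
and $p<2$.
\end{thm}

Parts (i) through (iii) of Theorem \ref{t1.1} are proved in Sections \ref{s2} and
\ref{s3}. Part (iv) and Theorem \ref{t1.2} are proved in Sections \ref{s4} and
\ref{s5}.

\begin{rem}\label{r1.1}
(i) Theorem \ref{t1.1} settles \eqref{1.1} for all $N\ne2$. It does not settle
the case $N=2$, $\sigma\ge1$, $p_*\ge2$ of part (iv), which we leave open.

(ii) We claim no novelty for the configurations treated in
\cite{bm1,bm2,cu,mi}. The examples in Section \ref{s3} are of the kind used there
and in \cite{ms}, adapted to arbitrary families.

(iii) Theorem \ref{t1.2}(i) is false if any one of its four spaces is omitted.
For instance,
$$W^{1,1}\cap W^{1/3,3}\subset L^\infty+W^{1/2,2},$$
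although $W^{1,1}\cap W^{1/3,3}\not\subset W^{1/2,2}$ and
$W^{1/3,3}\not\subset L^\infty+W^{1/2,2}$.

(iv) If $f$ belongs to the left side of \eqref{1.2}, then
$\nabla^kf\in L^\infty+W^{1/p,p}$ by Theorem \ref{t1.2}(i). Theorem
\ref{t1.2}(ii) says that this splitting need not come from a splitting of $f$.
\end{rem}

We end with some notation. We write $A\ls B$ if $A\le CB$ for a constant $C$
depending only on $\Omega$, on the spaces considered and on fixed auxiliary
functions. Let $\zz_+\equiv\{0,1,\dots\}$ and $1/p+1/p'=1$. For $j\in\zz_+$,
$\cd_j$ is the set of dyadic cubes of side $2^{-j}$, and
$\cd\equiv\bigcup_j\cd_j$. For a cube $Q$, $\ell(Q)$ is its side, $\lambda Q$ its
concentric dilate and $m_Q(f)$ the mean of $f$ on $Q$. Functions are real-valued.

\section{Sufficient conditions}\label{s2}

We begin with some standard facts; see \cite{bl,me,st,t83}. One extension
operator is bounded on all the spaces $W^{s,p}(\Omega)$. If $\Omega$ is bounded,
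the extensions may be taken to be supported in a fixed ball. We use it without
further mention.

Fix an integer $m_0$ larger than all smoothness indices which occur, and a
compactly supported wavelet basis of class $C^{m_0}$. Write
$f=\sum_{Q\in\cd}c_Q\psi_Q$, where $\|\psi_Q\|_\infty\sim1$ and $\psi_Q$ is
supported in a fixed dilate $Q^*$ of $Q$. We suppress the index which
distinguishes the finitely many basis functions attached to one cube. For
$X=W^{s,p}(\rr^N)$, set
$\|f\|_{X,j}\equiv2^{js}(2^{-jN}\sum_{Q\in\cd_j}|c_Q|^p)^{1/p}$. Then
\begin{equation}\label{2.1}
\sup_j\|f\|_{X,j}\ls\|f\|_X\ls\sum_j\|f\|_{X,j},\qquad
\|f\|_X\sim\big\|\{\|f\|_{X,j}\}_j\big\|_{\ell^p}\ \text{ if } s\notin\zz .
\end{equation}
Moreover,
\begin{equation}\label{2.2}
\Big\|\sup_Q\ell(Q)^{-s}|c_Q|\chi_{3Q^*}\Big\|_p\ls\|f\|_X\ls
\Big\|\sum_Q\ell(Q)^{-s}|c_Q|\chi_{Q^*}\Big\|_p,
\end{equation}
where the first inequality requires $1<p<\infty$.

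Let $K_{p,m}(t,h)\equiv\inf_g(\|h-g\|_p+t\|g\|_{W^{m,p}})$. If $s\notin\zz$,
$s<m$ and $\ell_j\equiv\rho^j$ for a fixed $\rho\in(0,1)$, then real
interpolation gives
\begin{gather}
\big\|\{\ell_j^{-s}K_{p,m}(\ell_j^m,h)\}_{j\ge0}\big\|_{\ell^p}
\ls\|h\|_{W^{s,p}},\label{2.3}\\
\Big\|\sum_{j\ge0}f_j\Big\|_{W^{s,p}}\ls
\big\|\{\ell_j^{-s}(\|f_j\|_p+\ell_j^m\|\nabla^mf_j\|_p)\}_{j\ge0}\big\|_{\ell^p}.
\label{2.4}
\end{gather}

\begin{prop}\label{p2.1}
If $\delta>0$, then \eqref{1.1} holds.
\end{prop}

\begin{proof}
Let $\|f\|_Y\le1$ for all sources. If $\Omega=\rr^N$, choose a negative integer
$\gz_0$ such that, on $(-\infty,\gz_0]$, the maximum and the minimum in $\Phi$
are attained by a fixed source $Y_0$ and a fixed target $X_0$. Their exponents
$q$ and $p$ satisfy $q\le p$. If $q=\infty$, then $Y_0\subset X_0$, so we assume
$q<\infty$. If $\Omega$ is bounded, let $\gz_0\equiv0$.

Fix $j\ge1$ and order the coefficients of level $j$ by decreasing modulus. For
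$0\le m<j(N-\gz_0)$, consider those with rank in $[2^m,2^{m+1})$, and set
$\gz\equiv N-m/j$. By \eqref{2.1}, they are $\ls2^{-j\vz_Y(\gz)}$ for every
source $Y$. For a suitable target $X$, this block therefore has
$\|\cdot\|_{X,j}$-norm $\ls2^{-j\Phi(\gz)}\le2^{-j\delta}$.

If $\Omega$ is bounded, the remaining $O(2^{jN})$ coefficients form one more such
block, with $\gz=0$. If $\Omega=\rr^N$, they are $\ls2^{-j\vz_{Y_0}(\gz_0)}$.
The inequality $\|c\|_{\ell^p}\le\|c\|_{\ell^q}^{q/p}\|c\|_{\ell^\infty}^{1-q/p}$
then bounds their $\|\cdot\|_{X_0,j}$-norm by $C2^{-j\Phi(\gz_0)}$.

Level $0$ belongs to $X_0$ if $\Omega=\rr^N$, and to every target otherwise.
Since $\sum_jj2^{-j\delta}<\infty$, the conclusion follows from \eqref{2.1}.
\end{proof}

In the notation of Definition \ref{d1.1}, the results which we need from
\cite{bm1,bm2} read as follows. All smoothness indices are understood to be
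nonnegative.

\begin{lem}[\cite{bm1,bm2}]\label{l2.1}
{\rm(i)} If $1\le q_1<p<q_2\le\infty$, then
$W^{\sigma+\gz/q_1,q_1}\cap W^{\sigma+\gz/q_2,q_2}\subset W^{\sigma+\gz/p,p}$,
unless $q_1=1$, $\sigma+\gz\in\zz$ and $0<\gz\le1$.

{\rm(ii)} If $1\le q<p\le\infty$, then
$W^{\sigma+N/q,q}\subset W^{\sigma+N/p,p}$, unless $\sigma\in\zz$ and either
$N=q=1$, $p<\infty$, or $q>1$, $p=\infty$.
\end{lem}

For the next lemma, compare \cite{mi,cu}. We include its short proof.

\begin{lem}\label{l2.2}
If $1\le p_1<q<p_2\le\infty$, then
$W^{\sigma+\gz/q,q}\subset W^{\sigma+\gz/p_1,p_1}+W^{\sigma+\gz/p_2,p_2}$,
except possibly when $p_2=\infty$, $\sigma\in\zz$ and $\gz>0$.
\end{lem}

\begin{proof}
If $\gz=0$, use \eqref{2.1} when $\sigma\notin\zz$. When $\sigma\in\zz$, use the
theorem of DeVore and Scherer \cite{ds}, by which $W^{\sigma,q}$ is a real
interpolation space between $W^{\sigma,p_1}$ and $W^{\sigma,p_2}$.

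Let $\gz\ne0$ and $b_Q\equiv\ell(Q)^{-\sigma}|c_Q|$. By \eqref{2.2}, the function
$G\equiv\sup_Q\ell(Q)^{-\gz}b_Q^q\chi_{3Q^*}$ is integrable. If $Q\in\cd_j$ and
$x\in3Q^*$, then $b_Q\le B_j\equiv(2^{-j\gz}G(x))^{1/q}$. Since $\{B_j\}_j$ is a
geometric progression, for fixed $c>0$ we have
\begin{equation}\label{2.5}
\sum_{B_j>c}2^{j\gz/p_1}B_j\ls G^{1/p_1},\qquad
\sum_j2^{j\gz/p_2}\min\{1,B_j\}\ls G^{1/p_2}\ \text{ if }p_2<\infty.
\end{equation}
Split the wavelet series according to whether $b_Q>1$ or $b_Q\le1$. By
\eqref{2.2}, or by \eqref{2.1} if $p_2=\infty$ and $\sigma\notin\zz$, the two
parts lie in the two targets.

It remains to treat $p_2=\infty$, $\sigma\in\zz$ and $\gz<0$. Let $S_Q$ be the sum
of $b_R$ over all $R$ with $\ell(R)\ge\ell(Q)$ and $R^*\cap Q^*\ne\emptyset$. Then
$\sum_{S_Q\le1}b_Q\chi_{Q^*}\le1$, so these cubes contribute a function in
$W^{\sigma,\infty}$. If $Q\in\cd_j$ and $S_Q>1$, then
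$1<S_Q\ls\sum_{i\le j}B_i\ls B_j$ on $Q^*$. Thus the first estimate in
\eqref{2.5} applies to the remaining cubes.
\end{proof}

Suppose now that $\delta=0$. The one-sided derivatives of $\Phi$ at $\gz$ give
the following two facts.
\begin{enumerate}
\item[(a)] If $\gz<N$, some active source has a larger exponent than some active
target.
\item[(b)] If $\gz$ is not the left endpoint of $I$, some active source has a
smaller exponent than some active target.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{t1.1}(ii)]
Suppose that the only active source is exceptional. Then $\gz=N=1$ by (a), so
$\sigma\in\zz$ and $p_*<\infty=q_*$. Suppose next that the only active target is
exceptional. Then $\gz=N$, and $q_*>1=p_*$ because
$W^{\sigma+N,1}\subset W^{\sigma,\infty}$. Both conclusions contradict
$p_*\ge q_*$. Hence $q_*$ and $p_*$ are exponents of non-exceptional active
spaces, and $q_*<p_*$.

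If $\gz=N$, Lemma \ref{l2.1}(ii) applies. If $\gz<N$, then (a) gives an active
source with exponent $q$ and an active target with exponent $p<q$. Either
$q_*<p_*<q$ and Lemma \ref{l2.1}(i) applies, or $p<q<p_*$ and Lemma \ref{l2.2}
applies.
\end{proof}

\section{Necessary conditions}\label{s3}

By the closed graph theorem, \eqref{1.1} implies that
\begin{equation}\label{3.1}
|\Lambda(f)|\ls\max_{X\in\cx}\|\Lambda\|_{X'}\,\max_{Y\in\cy}\|f\|_Y
\end{equation}
whenever the functional $\Lambda$ has a continuous density with compact support
in $\Omega$. After a dilation and a translation, we may assume that $\Omega$
contains a large cube centered at the origin.

\begin{proof}[Proof of Theorem \ref{t1.1}(i)]
By Proposition \ref{p2.1}, we only need to consider $\delta<0$. Let $\gz\in I$
satisfy $\Phi(\gz)<0$. Let $f$ be a sum of about $2^{j(N-\gz)}$ wavelets of level
$j$ supported in $\Omega$, and let $\Lambda$ be the average of the corresponding
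coefficients. By \eqref{2.1}, $\|f\|_Y\ls2^{j\vz_Y(\gz)}$ and
$\|\Lambda\|_{X'}\ls2^{-j\vz_X(\gz)}$. Since $\Lambda(f)=1$, \eqref{3.1} fails as
$j\to\infty$.
\end{proof}

\begin{lem}\label{l3.1}
Let $\gz>0$, $\sigma\ge0$ and $\ell_j\equiv\rho^j$.

{\rm(i)} Let $f_j$ be supported in a set $E_j$ with $|E_j|\ls\ell_j^\gz$, and let
$|\nabla^if_j|\ls\ell_j^{\sigma-i}$ for $i\le m_0$. Let $Y=W^{s,q}$. Then
$\|\sum_{j=1}^Lf_j\|_Y$ is $\ls1$ if $\vz_Y(\gz)<\sigma$. It is $\ls L^{1/q}$ if
$\vz_Y(\gz)=\sigma$, unless $q=\infty$ and $s\in\zz$.

{\rm(ii)} Let $X=W^{s,p}$ and $\sigma+\gz/p<m$, and let
$|\Lambda_j(h)|\ls\ell_j^{-\sigma-\gz/p}K_{p,m}(\ell_j^m,h)$. Then
$\|\sum_{j=1}^L\Lambda_j\|_{X'}$ is $\ls1$ if $\vz_X(\gz)>\sigma$. It is
$\ls L^{1-1/p}$ if $\vz_X(\gz)=\sigma$ and $s\notin\zz$.
\end{lem}

\begin{proof}
The first claim of (i) follows from
$\|f_j\|_Y\ls\ell_j^{\sigma-\vz_Y(\gz)}$. The second follows from \eqref{2.4} if
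$s\notin\zz$, and otherwise from
$(\sum_j\ell_j^{-\gz/q}\chi_{E_j})^q\ls\sum_j\ell_j^{-\gz}\chi_{E_j}$. Part (ii)
follows from \eqref{2.3} and H\"older's inequality. If $\vz_X(\gz)>\sigma$, we
first lower $s$ to a non-integer in $(\sigma+\gz/p,m)$.
\end{proof}

For $n\in\{1,N\}$ and $0<\gz<n$, let $E\subset[0,1]^n$ be the $n$-fold product of
the symmetric Cantor set with ratio $\rho\equiv2^{-n/(n-\gz)}$. If $\gz=n$, let
$E\equiv\{0\}$ and $\rho\equiv1/2$. The natural probability measure $\mu$ on $E$
satisfies $\mu(B(x,r))\ls r^{n-\gz}$, and the $C\ell_j$-neighborhood $E_j$ of $E$
has volume $\ls\ell_j^\gz$.

Fix a small $a>0$. Take $\eta\in C_c^\infty(B(0,a))$ with integral $1$ and with
vanishing moments of orders $1,\dots,m_0$, and set
$\mu_j\equiv\mu*(\ell_j^{-n}\eta(\cdot/\ell_j))$. Then $\|\mu_j\|_1\ls1$, and for
each $m\le m_0$,
\begin{equation}\label{3.2}
\mu_j-\mu_{j-1}=\sum_{|\alpha|=m}\partial^\alpha\nu_{j,\alpha},\qquad
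|\nabla^i\nu_{j,\alpha}|\ls\ell_j^{m-\gz-i}\chi_{E_j}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t1.1}(iii)]
For each large $L$ we construct $f$ and $\Lambda$ such that
$$\Lambda(f)\gs L,\qquad \max_Y\|f\|_Y\ls L^{1/q_*},\qquad
\max_X\|\Lambda\|_{X'}\ls L^{1-1/p_*}.$$
Since $p_*<q_*$, this contradicts \eqref{3.1}.

{\it Case 1: no space is exceptional.} By (b), $\Omega$ is bounded and $\gz=0$.
Also $\sigma\notin\zz$, since otherwise an active source is contained in an
active target. For $1\le j\le L$, take $f_j$ and $\Lambda_j$ as in the proof of
part (i), with $\gz=0$. By \eqref{2.1}, $f\equiv\sum_j2^{-j\sigma}f_j$ and
$\Lambda\equiv\sum_j2^{j\sigma}\Lambda_j$ have the required properties.

{\it Case 2: a target $W^{k,\infty}$ is exceptional.} Here $\sigma=k$, and we
take $n=N$. Choose $\Theta\in C_c^\infty((-2a,1+2a)^N)$ with
$\partial_1^k\Theta=1$ on $[-a,1+a]^N$. Let
$$f\equiv\sum_{j=1}^L\sum_z\ell_j^k\,\Theta\Big(\frac{\cdot-z}{\ell_j}\Big),
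\qquad\Lambda(h)\equiv\int\mu_L\,\partial_1^kh\,dx,$$
where $z$ runs over the lower corners of the cubes of generation $j$ in the
construction of $E$ (only $z=0$ if $\gz=N$). For small $a$, the terms of one
generation have disjoint supports. Thus $\partial_1^kf=L$ on the support of
$\mu_L$, and $\Lambda(f)=L$. Lemma \ref{l3.1}(i) gives the bound for $f$.

Clearly $\Lambda$ is bounded on $W^{k,\infty}$ uniformly in $L$. Write
$\mu_L=\mu_0+\sum_j(\mu_j-\mu_{j-1})$. By \eqref{3.2}, Lemma \ref{l3.1}(ii)
applies with $m=m_0$. It covers the inactive targets and the active targets of
non-integer order.

Consider an active target $W^{k+i,p}$, where $i=\gz/p$ is a positive integer. Let
$u$ be the product of $\partial_1^kh$ and a fixed cutoff. If $p=1$, then
$\int|u||\mu_L|\ls\|\nabla^iu\|_1$ by Maz'ya's trace inequality
\cite[\S1.4.3]{ma}, which holds for every measure of growth $r^{N-i}$. If $p>1$,
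we use the estimates
$$|u|\ls|\cdot|^{i-N}*|\nabla^iu|,\qquad
|\cdot|^{i-N}*|\mu_L|\ls({\rm dist}(\cdot,E)+\ell_L)^{i-\gz}.$$
Since $(\gz-i)p'=\gz$, the last function has $L^{p'}$-norm $\ls L^{1/p'}$ on a
bounded set. This gives the bound for $\Lambda$.

{\it Case 3: a source $W^{m,1}$ is exceptional.} Here $\sigma=m-\gz$, and we take
$n=1$. Let $u_L$ be the $m$-fold primitive of $\mu_L$ which vanishes near
$-\infty$. Set $f(x)\equiv\zeta(x)u_L(x_1)$, where $\zeta$ is a cutoff equal to
$1$ on $[-2,3]^N$. The norms of $f$ in $W^{m,1}$ and $W^{m-1,\infty}$ are $\ls1$.
The other sources are covered by \eqref{3.2} and Lemma \ref{l3.1}(i).

Let $\theta_j\in C_c^\infty(\rr)$ be supported in $E_j$ and equal to $1$ on the
$a\ell_j$-neighborhood of $E$, with $|\theta_j^{(i)}|\ls\ell_j^{-i}$. Let
$\zeta_0\in C_c^\infty((-2,3))$ be nonnegative and equal to $1$ on $[-1,2]$. Set
$$\Lambda_j(h)\equiv\int\theta_j(x_1)\prod_{i=1}^N\zeta_0(x_i)\,
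\partial_1^mh(x)\,dx,\qquad\Lambda\equiv\sum_{j=1}^L\Lambda_j .$$
Then $\Lambda(f)=L(\int\zeta_0)^{N-1}$. Since $m=\sigma+\gz$, Lemma
\ref{l3.1}(ii) applies to every target with $p>1$. This includes all active
targets, whose orders lie in $(m-1,m)$. A target with $p=1$ has order greater
than $m$. Then $\partial_1^mh\in L^r$ for some $r>1$, and
$|\Lambda_j(h)|\ls\ell_j^{\gz/r'}\|h\|_X$ is summable in $j$.
\end{proof}

\section{Two exceptional spaces: order zero}\label{s4}

This section proves Theorem \ref{t1.2}(i). Let
$\kappa\equiv5^{-N}|B(0,1)|/4$. For $R\in\cd$, define
$$o(R)\equiv m_{5R}(|f-m_{5R}(f)|),\qquad
a_R\equiv\min\{\tau:\ |\{f>\tau\}\cap5R|\le\kappa|5R|\},$$
and $u_R^+\equiv|R|^{-1}\int_{3R}(f-a_R)_+$. Let $u_R^-$ be the same quantity for
$-f$, and $u_R\equiv u_R^++u_R^-$. By Chebyshev's inequality,
$|a_R-m_{5R}(f)|\ls o(R)$, and hence $u_R\ls o(R)$.

The sum $\sum_Ro(R)\ell(R)^{N-1}$ is not controlled by $\|\nabla f\|_1$. The next
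lemma, which is in the spirit of \cite{cddd}, provides a substitute. Averaging
over chords is the device used by Davies \cite{da} for Hardy's inequality.

\begin{lem}\label{l4.1}
Let $f\in C_c^\infty(\rr^N)$. Then
$\sum_{R\in\cd}u_R\,\ell(R)^{N-1}\ls\|\nabla f\|_1$. Moreover, for dyadic cubes
$Q\subset T$,
\begin{equation}\label{4.1}
|m_{5Q}(f)-m_{5T}(f)|\ls o(Q)+o(T)+\sum_{Q\subsetneq R\subset T}u_R .
\end{equation}
\end{lem}

\begin{proof}
If $f(x)>\tau$ and $\omega$ is a unit vector, let
$\lambda(x,\omega,\tau)\in(0,\infty]$ be the length of the component of
$\{f>\tau\}\cap(x+\rr\omega)$ which contains $x$. On a line parallel to $\omega$,
the integral of $1/\lambda$ over $\{f>\tau\}$ is the number of bounded
components. This is at most the number of solutions of $f=\tau$ on the line.
Therefore
\begin{equation}\label{4.2}
\int_\rr\int_{\{f>\tau\}}\frac{dx\,d\tau}{\lambda(x,\omega,\tau)}
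\le\|\nabla f\|_1 .
\end{equation}

Let $x\in3R$ and $a_R\le\tau<f(x)$. The set $\{f>\tau\}$ fills at most a quarter
of $B(x,\ell(R))\subset5R$. So it contains the segment $[x,x+\ell(R)\omega]$ for
at most a quarter of all directions. Hence $\lambda(x,\omega,\tau)\le2\ell(R)$
for at least half of them. With normalized measure $d\omega$, it follows that
$$u_R^+\ell(R)^{N-1}\le\frac2{\ell(R)}\int\!\!\int_\rr
\int_{3R\cap\{f>\tau\}}\chi_{\{\lambda\le2\ell(R)\}}\,dx\,d\tau\,d\omega .$$
The sum of $1/\ell(R)$ over the cubes with $x\in3R$ and $\ell(R)\ge\lambda/2$ is
$\ls1/\lambda$. Thus \eqref{4.2}, applied to $\pm f$, gives the first claim.

If $R'$ is a child of $R$, then $5R'\subset3R$, and Chebyshev's inequality gives
$a_{R'}\le a_R+Cu_R^+$. Summing from $T$ down to $Q$, and doing the same for
$-f$, we obtain \eqref{4.1}.
\end{proof}

The products $\prod(1-\theta_i)$ in the following construction recall the
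nonlinear approximation scheme of Bourgain and Brezis \cite{bb}.

\begin{proof}[Proof of Theorem \ref{t1.2}(i)]
By extension, density and homogeneity, it suffices to take
$f\in C_c^\infty(\rr^N)$ with $\|f\|_{W^{1,1}}+\|f\|_{W^{1/q,q}}\le1$, and to find
$h$ with $\|h\|_{W^{1/p,p}}+\|f-h\|_\infty\ls1$. Jensen's inequality gives
$$\sum_Ro(R)^q\ell(R)^{N-1}\ls
\iint\frac{|f(x)-f(y)|^q}{|x-y|^{N+1}}\,dx\,dy\ls1.$$
Call $R$ \emph{quiet} if $o(R)\le1$. Set $w_R\equiv\min\{1,u_R\}$ if $R$ is
quiet, and $w_R\equiv1$ otherwise. Then $u_R\ls w_R$ for quiet $R$, and Lemma
\ref{l4.1} gives
\begin{equation}\label{4.3}
\sum_R\big(w_R+o(R)^q\big)\ell(R)^{N-1}\ls1 .
\end{equation}

Take smooth functions $0\le\xi_R\le1$, supported in $2R$ and equal to $1$ on
$\frac32R$, with $|\nabla\xi_R|\ls1/\ell(R)$. Define
$$f_j\equiv\frac{\sum_{R\in\cd_j}m_R(f)\xi_R}{\sum_{R\in\cd_j}\xi_R},\qquad
\theta_j\equiv1-\prod_{R\in\cd_j}(1-w_R\xi_R).$$
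On each $R\in\cd_j$, we have $w_R\le\theta_j\le1$ and
\begin{equation}\label{4.4}
|f_i-m_{5R}(f)|+2^{-j}|\nabla f_i|\ls o(R),\qquad i\in\{j,j+1\}.
\end{equation}
Also $\theta_j+2^{-j}|\nabla\theta_j|\ls\sum_{R\in\cd_j}w_R\chi_{2R}$, and
$\theta_j=1$ near the closure of each cube of $\cd_j$ which is not quiet. Now set
$$h_0\equiv f_0,\qquad h_{j+1}\equiv(1-\theta_j)h_j+\theta_jf_{j+1},\qquad
e_j\equiv h_j-f_j .$$
We claim that
\begin{equation}\label{4.5}
|e_j|+2^{-j}|\nabla e_j|\ls1 .
\end{equation}

Fix $x$ and $j$, and let $R_i\in\cd_i$ contain $x$. Let $i_0\le j$ be the least
index such that $R_{i_0},\dots,R_{j-1}$ are all quiet. Then
$h_{i_0}(x)=f_{i_0}(x)$. Hence $h_j(x)$ is a convex combination
$\sum_{i=i_0}^j\pi_if_i(x)$, where
$$\sum_{i=i_0}^m\pi_i=\prod_{i=m}^{j-1}(1-\theta_i(x))\le e^{-W_m},\qquad
W_m\equiv\sum_{i=m}^{j-1}w_{R_i}.$$
By \eqref{4.1} and \eqref{4.4}, $|f_m(x)-f_j(x)|\ls1+W_m$ for $i_0\le m\le j$.
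Since $W_m$ is nonincreasing in $m$, the indices with $W_m>\tau$ have total
weight at most $e^{-\tau}$. Thus $|e_j(x)|\ls\sum_m\pi_m(1+W_m)\le2$.

Next, $e_{j+1}=(1-\theta_j)(e_j+f_j-f_{j+1})$. This vanishes near $x$ if $R_j$ is
not quiet. Otherwise, $|\nabla e_{j+1}(x)|\le|\nabla e_j(x)|+C2^j$ by
\eqref{4.4}. Induction on $j$ completes the proof of \eqref{4.5}.

The increments $d_j\equiv h_{j+1}-h_j=\theta_j(f_{j+1}-f_j-e_j)$ therefore
satisfy, on $R\in\cd_j$,
$$|d_j|+2^{-j}|\nabla d_j|\ls(1+o(R))\sum_{R'\in\cd_j}w_{R'}\chi_{2R'} .$$
We have $w_R^p\le w_R$, and $o(R)^p\le o(R)^q$ if $R$ is not quiet. So
\eqref{4.3} gives
$$\sum_j2^j\big(\|d_j\|_p+2^{-j}\|\nabla d_j\|_p\big)^p\ls1 .$$
Also $\|f_0\|_{W^{1,p}}\ls\|f\|_1$. By \eqref{2.4}, $h_j$ converges in $L^p$ to a
function $h$ with $\|h\|_{W^{1/p,p}}\ls1$. Since $f_j\to f$, \eqref{4.5} yields
$\|f-h\|_\infty\ls1$.
\end{proof}

\section{Two exceptional spaces: higher order}\label{s5}

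We now construct the counterexamples. The iteration is a relative of Ornstein's
construction and of its laminate version \cite{or,cfm}. Its main point is that a
vector field can be concentrated on hyperplanes, with any prescribed density,
while its divergence hardly changes.

\begin{prop}\label{p5.1}
Let $k\ge1$ and $1<p_*<q_*<\infty$. Assume that $N\ge3$, or that $N=2$ and
$p_*<2$. Suppose that
\begin{enumerate}
\item[{\rm(i)}] each source $Y$ is $W^{k+1,1}$, or is $W^{k+1/q,q}$ with
$q_*\le q<\infty$, or satisfies $\vz_Y(1)<k$;
\item[{\rm(ii)}] each target $X$ is $W^{k,\infty}$, or is $W^{k+1/p,p}$ with
$1<p\le p_*$, or satisfies $\vz_X(1)>k$.
\end{enumerate}
Then \eqref{1.1} fails.
\end{prop}

Fix an open cube $U$ with $\overline U\subset\Omega$. Choose $r_0\in(1,p_*]$ so
close to $1$ that every target with $\vz_X(1)>k$ satisfies
$\vz_X(\gz)>\min\{k,\,k+(1-\gz)/r_0\}$ on $[0,N]$. By Proposition \ref{p2.1},
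such a target is contained, on $U$, in $W^{k,\infty}+W^{k+1/r_0,r_0}$. Let
$\mathcal R$ consist of $r_0$ and the exponents of the targets $W^{k+1/p,p}$ in
(ii).

Identify $\rr^2$ with $\rr^2\times\{0\}\subset\rr^N$, and let
$\nabla'\equiv(\partial_1,\partial_2)$. For an $\rr^2$-valued measure $F$ with
compact support in $U$, define
$$\tn F\equiv\max_{r\in\mathcal R}\ \sup\Big\{\Big|\int\nabla'g\cdot dF\Big|:\
g\in C_c^\infty(\rr^N),\ \|g\|_{W^{1+1/r,r}}\le1\Big\}.$$
For smooth $F$, let $\Lambda_F(h)\equiv\int F\cdot\nabla'\partial_2^{k-1}h\,dx$.
Then
\begin{equation}\label{5.1}
\max_{X\in\cx}\|\Lambda_F\|_{X'}\ls\|F\|_1+\tn F .
\end{equation}

A \emph{sheet} is a measure $\alpha\,a\,\mathcal H^{N-1}|_P$. Here $a\in\rr^2$ is
a unit vector with $a_1\ge1/2$, $P$ is a hyperplane with normal
$n\equiv(-a_2,a_1)$, and $0\le\alpha\in C_c^\infty(P\cap U)$. For a finite family
of sheets with disjoint supports, $\int\alpha^r$ denotes the sum of the integrals
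over the individual hyperplanes.

\begin{lem}\label{l5.1}
Let $F\in C_c^\infty(U;\rr^2)$ satisfy $\int_{\{F\cdot e_1>|F|/2\}}|F|>1/2$, and
let $A,\eta>0$. Then there exist $F^0\in C_c^\infty(U;\rr^2)$ and finitely many
sheets with disjoint supports, whose sum $S$ satisfies
$$\tn{F-F^0-S}<\eta,\qquad\|F^0\|_1+\int\alpha\le\|F\|_1+\eta,\qquad
\alpha\le A,\qquad\int\alpha^2\ge A/8 .$$
\end{lem}

\begin{proof}
Approximate the restriction of $F$ to the open set $\{F\cdot e_1>|F|/2\}$ in
$L^1$ by a finite sum $\sum c\,\xi\,a$. Here $c>0$, the unit vectors $a$ satisfy
$a_1\ge1/2$, and the functions $\xi\in C_c^\infty(U;[0,1])$ have disjoint
supports and are close to characteristic functions. With
$F^0\equiv F-\sum c\,\xi\,a$, we can arrange that
$$\|F^0\|_1+\sum c\int\xi\le\|F\|_1+\eta/2,\qquad\sum c\int\xi^2>1/2 .$$
We treat each term $c\,\xi\,a$ separately, in two steps.

{\it Step 1.} Let $B$ be a large integer and $d\equiv A/(cB)$. Replace
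$c\,\xi\,a$ by the sheets with densities $\alpha_0\equiv cd\,\xi$ on the
hyperplanes $\{x\cdot n=id\}$, $i\in\zz$. Since $a$ is tangent to them, we may
integrate by parts on each one. The error in $\int\nabla'g\cdot dF$ is then that
of a Riemann sum for $\int cg\,\partial_a\xi$. It is at most
$C_{c,\xi}\,d\,\|g\|_{W^{1,1}(U)}$, so the change in $\tn\cdot$ tends to $0$ as
$B\to\infty$. Moreover,
$$\alpha_0\le A/B,\qquad\int\alpha_0\to c\int\xi,\qquad
B\int\alpha_0^2\to Ac\int\xi^2 .$$

{\it Step 2.} Fix a large $B$ and one of the finitely many hyperplanes $P$ which
meet the support of $\xi$. It suffices to find smooth functions
$0\le\Theta_m\le B$ on $P$ such that, as $m\to\infty$,
\begin{gather*}
\int\alpha_0\Theta_m\to\int\alpha_0,\qquad
\liminf\int\alpha_0^2\Theta_m^2\ge\frac B2\int\alpha_0^2,\\
\tn{\alpha_0(\Theta_m-1)\,a\,\mathcal H^{N-1}|_P}\to0 .
\end{gather*}
Indeed, $\alpha\equiv\alpha_0\Theta_m$ then has all the required properties for
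large $m$.

If $N\ge3$, take $\Theta_m(x)\equiv\Theta(mx_3)$. Here $0\le\Theta\le B$ is smooth
and periodic, has mean $1$, and has mean square at least $B/2$. The first two
properties are clear. Since $\partial_a\Theta_m=0$,
$$\int_P\alpha_0(\Theta_m-1)\,\partial_ag=-\int_P(\Theta_m-1)(\partial_a\alpha_0)\,g .$$
Now $\Theta_m-1\to0$ weak$^*$ in $L^\infty(P)$, and the trace operator from
$W^{1+1/r,r}$ to $L^1(P\cap U)$ is compact. This gives the third property.

If $N=2$, then $P$ is a line, and $r'>2$ for all $r\in\mathcal R$. On each unit
interval of $P$, consider the dyadic martingale which starts at $1$, moves by
$\pm1/m$, and stops at $0$ or $B$. Its limit $\Theta_m$ takes only the values $0$
and $B$. On each unit interval its differences $\Delta_j$ satisfy
$$\sum_j\|\Delta_j\|_{r'}^{r'}\le m^{2-r'}\sum_j\|\Delta_j\|_2^2\le m^{2-r'}B .$$
The left side is equivalent to the $r'$-th power of the norm of
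$\sum_j\Delta_j$ in the Besov space $B^0_{r',r'}(\rr)$; see \cite{t78}. Hence
$\alpha_0(\Theta_m-1)\to0$ in that space. As $\Theta_m^2=B\Theta_m$, the first two
properties follow. The third follows by duality from the trace theorem
$W^{1+1/r,r}(\rr^2)\to B^1_{r,r}(P)$; see \cite{t83}. Finally, we mollify
$\Theta_m$ slightly, which preserves all three properties because
$L^{r'}\subset B^0_{r',r'}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p5.1}]
Fix $D\ge1$. For a large integer $M\ge D^2$, set
$$\tau\equiv\frac1{4\sqrt M},\qquad\ez\equiv\frac D{\sqrt M},\qquad
A\equiv M\ez,\qquad L\equiv\lceil\ez^{1-q_*}\rceil .$$
Implicit constants below are independent of $D$ and $M$. We construct $F$ and $f$
such that $\|F\|_1+\tn F\ls1$, $\|f\|_Y\ls1$ for all sources, and
$\Lambda_F(f)\gs D$. In view of \eqref{5.1}, this contradicts \eqref{3.1}.

Fix a nonnegative $\omega\in C_c^\infty((1,2))$ with integral $1$, and set
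$\omega_\ell(t)\equiv\omega(|t|/\ell)/(2\ell)$. Fix also an even
$\zeta\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$.

{\it Step 1: the iteration.} Let $F_0\equiv\xi_0e_1$, where
$0\le\xi_0\in C_c^\infty(U)$ has integral $1$. We construct $F_1,\dots,F_M$ in
$C_c^\infty(U;\rr^2)$ with
\begin{equation}\label{5.2}
\|F_i\|_1\le1.1,\qquad\int F_i\cdot e_1\ge0.99 .
\end{equation}
Suppose that $F_{i-1}$ satisfies \eqref{5.2}. The set where
$F_{i-1}\cdot e_1\le|F_{i-1}|/2$ then carries mass at most $0.22$. So Lemma
\ref{l5.1} applies to $F_{i-1}$, with a small $\eta=\eta_i$, and
$\int\alpha\le2$.

Next choose an integer $J=J_i>J_{i-1}+L$, where $J_0\equiv0$. All terms $o(1)$
below refer to $J\to\infty$ with the earlier choices fixed. Near each sheet,
write $x=y+tn$ with $y\in P$, and replace the sheet by
$$\frac1L\sum_{\ell\in\mathcal L_i}\alpha(y)\,\omega_\ell(t)\,
\big(a+\tau\,{\rm sgn}(t)\,n\big),\qquad
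\mathcal L_i\equiv\{2^{-J-1},\dots,2^{-J-L}\}.$$
For large $J$ these fields have disjoint supports in $U$. Let $F_i$ be their sum
plus $F^0$. Since $a\perp n$,
\begin{equation}\label{5.3}
\|F_i\|_1\le(1+\tau^2)^{1/2}(\|F_{i-1}\|_1+\eta_i).
\end{equation}

Let $G_\ell$ be the sum, over the sheets, of
$(\tau/L)\alpha(y)\,{\rm sgn}(t)\,\omega_\ell(t)\,n$. The part of the new field
parallel to $a$ differs from the sheet by $o(1)$ in $\tn\cdot$. Indeed, after
integrating by parts along $a$, the error is at most
$C_\alpha\int_{U\cap\{|t|<2^{-J}\}}|\nabla g|$. Hence, for large $J$,
\begin{equation}\label{5.4}
F_i=F_{i-1}+E_i+\sum_{\ell\in\mathcal L_i}G_\ell,\qquad\tn{E_i}<2\eta_i .
\end{equation}
We have $\int G_\ell=0$. Testing with a function equal to $x_1$ on $U$ gives
$|\int E_i\cdot e_1|\ls\eta_i$. Since $(1+\tau^2)^{M/2}\le e^{1/32}$, both
inequalities in \eqref{5.2} persist if $\sum_i\eta_i$ is small enough.

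{\it Step 2: the function $f$.} At stage $i$, let $f_i$ be the sum, over the
sheets, of $\ez A^{-1}\alpha(y)H(t)$, where
$$H(t)\equiv{\rm sgn}(t)\frac{t^k}{k!}
\big[\zeta(2^Jt)-\zeta(2^{J+L+1}t)\big].$$
Set $f\equiv\sum_{i=1}^Mf_i$. On the supports of the $\omega_\ell$ with
$\ell\in\mathcal L_i$, we have $H^{(k)}={\rm sgn}$. Moreover,
$$\|H^{(k)}\|_\infty+\|H^{(k+1)}\|_1\ls1,\qquad
\|H^{(m)}\|_\infty\ls2^{-J}\ \text{ for }m<k,$$
and $H$ is supported in $\{|t|\le2^{1-J}\}$. Thus $\Lambda_{F^0}(f_i)=o(1)$. Since
$n_2=a_1\ge1/2$,
$$\Lambda_{F_i}(f_i)=\frac{\ez\tau}A\int n_2^{k-1}\alpha^2+o(1)
\ge2^{-k-3}\ez\tau$$
for large $J$.

The later stages can be made to change this value by at most one half. To see
this, use \eqref{5.4}, first choosing $\eta$ small and then $J$ large, and note
that $\sum_\ell G_\ell\to0$ as a distribution when $J\to\infty$. With
$F\equiv F_M$, we obtain
$$\Lambda_F(f)\gs M\ez\tau=D/4 .$$

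{\it Step 3: the norms of $f$.} We have
$\|f_i\|_{W^{k+1,1}}\ls\ez A^{-1}\int\alpha+o(1)$. Therefore
$\|f\|_{W^{k+1,1}}\ls M\ez/A=1$.

By telescoping, $H$ is the sum of the $L+1$ functions $\ell^k\Psi(t/\ell)$,
$\ell=2^{-J},\dots,2^{-J-L}$, where
$\Psi(t)\equiv{\rm sgn}(t)\,t^k[\zeta(t)-\zeta(2t)]/k!$ is smooth. Let $f_\ell$ be
the corresponding part of $f_i$. Recall that $\alpha\le A$ and $\int\alpha\le2$.
For large $J$, for $m\le m_0$ and for the exponent $q$ of any source, it follows
that
$$\|\nabla^mf_\ell\|_q\ls\ez A^{-1/q}\ell^{k-m+1/q}.$$
The $M(L+1)$ scales $\ell$ are distinct powers of $2$. If $\vz_Y(1)<k$, we get
$\|f\|_Y\ls\sum_\ell\ell^{k-\vz_Y(1)}\ls1$. If $q_*\le q<\infty$, then
\eqref{2.4} gives
$$\|f\|_{W^{k+1/q,q}}^q\ls M(L+1)\ez^q/A=(L+1)\ez^{q-1}\ls1 .$$

{\it Step 4: the norm of $F$.} Let $r\in\mathcal R$. As
$(\int\alpha^{r'})^{1/r'}\ls A^{1/r}$, we have
$\|G_\ell\|_{r'}\ls(\tau/L)A^{1/r}\ell^{-1/r}$. Near each sheet, $G_\ell$ is also
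the $t$-derivative of a field supported in $\{|t|\le2\ell\}$. The sum of these
fields obeys the same bound with an extra factor $\ell$. Hence, for every vector
field $V$,
$$\Big|\int G_\ell\cdot V\Big|\ls\frac\tau LA^{1/r}\ell^{-1/r}K_{r,1}(\ell,V).$$
Take $V=\nabla'g$ with $\|g\|_{W^{1+1/r,r}}\le1$, and sum over the $ML$ distinct
scales of all stages. By H\"older's inequality and \eqref{2.3},
$$\Big|\sum_\ell\int G_\ell\cdot\nabla'g\Big|\ls\frac\tau LA^{1/r}(ML)^{1/r'}
=\tau M\Big(\frac\ez L\Big)^{1/r}\le\frac D4\,\ez^{q_*/r-1}.$$
Since $r<q_*$, the right side tends to $0$ as $M\to\infty$. By \eqref{5.4},
$\tn F\ls1$ for large $M$. Together with \eqref{5.2}, this finishes the
construction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t1.2}(ii) and \ref{t1.1}(iv)]
Theorem \ref{t1.2}(ii) is a special case of Proposition \ref{p5.1}.

In Theorem \ref{t1.1}(iv), both $\sigma$ and $\sigma+\gz$ are integers and
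$0<\gz\le1$, so $\gz=1$. We have $N\ge2$, because
$W^{\sigma+1,1}\subset W^{\sigma,\infty}$ in dimension one. By (a), there are a
non-exceptional active source and a non-exceptional active target. Hence
$1<p_*<q_*<\infty$. If $\sigma=0$, then \eqref{1.1} follows from Theorem
\ref{t1.2}(i) with $p=p_*$ and $q=q_*$. If $\sigma\ge1$, we apply Proposition
\ref{p5.1} with $k=\sigma$.
\end{proof}

\end{document}
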